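\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\Leb}{\mathcal{L}^N}
\newcommand{\Bb}{\overline{B}}

\title[A paraboloid barrier for dislocation dynamics]{A PARABOLOID BARRIER FOR THE
NONLOCAL EIKONAL EQUATION OF DISLOCATION DYNAMICS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barles and Ley on global existence and
uniqueness for the nonlocal eikonal equation of dislocation dynamics, when the
velocity is nonnegative and is allowed to vanish. The proof rests on an explicit
subsolution of the local equation, a paraboloid carried along an arbitrary
trajectory. It requires no lower gradient bound, no semiconvexity theorem for the
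solution and no perimeter estimate.
\end{abstract}

\maketitle

\section{Introduction}

A model for the motion of a dislocation line in a crystal \cite{rlf03,ahlm06} leads
to the problem
\begin{equation}\label{nonlocal}
u_t=c[\car_{\{u\geq 0\}}](x,t)\,|Du|\quad\hbox{in }\R^N\times(0,T),
\qquad u(\cdot,0)=u_0\quad\hbox{in }\R^N .
\end{equation}
Here $T>0$ is arbitrary, $Du$ is the gradient in $x$, $\car_A$ denotes the indicator
function of a set $A$, and the velocity is built from a kernel $c_0$ and an external
field $c_1$ by
\begin{equation}\label{defc}
c[\rho](x,t)=\int_{\R^N}c_0(z-x,t)\rho(z,t)\,dz+c_1(x,t).
\end{equation}

The kernel may change sign, so that (\ref{nonlocal}) has no comparison principle. One
therefore freezes the velocity, solves the level-set equation
\begin{equation}\label{local}
u_t=c(x,t)|Du|\quad\hbox{in }\R^N\times(0,T),
\end{equation}
and looks for a fixed point. A change of size $\delta$ in $c$ moves the set
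$\{u(\cdot,t)\geq0\}$ by a distance of order $\delta$. The whole difficulty is to show
that the volume swept in this way is also of order $\delta$.

Short time results are due to Alvarez, Hoch, Le Bouar and Monneau \cite{ahlm06}. For
nonnegative velocities, Alvarez, Cardaliaguet and Monneau \cite{acm05} obtained
existence and uniqueness for all times among discontinuous solutions. They show by
control theory that an interior ball condition persists (see also Cannarsa and
Frankowska \cite{cf06}), and then estimate the perimeter of the front and the volume of
its neighbourhoods. The theorem we are concerned with is the version for continuous
solutions, due to Barles and Ley \cite[Theorem 4.2]{bl06}. Their proof starts from two
earlier theorems on (\ref{local}): the lower bound on $|Du|$ of Ley \cite{ley01} and the
semiconvexity of $u$. The volume estimate is deduced from these by an increase
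principle, a regularization and two integrations by parts involving the curvature of
the level-sets. The theory was extended to weak solutions in \cite{bclm08}. Later,
Barles, Cardaliaguet, Ley and Monteillet \cite{bclm09} found a simpler proof of
uniqueness, which needs no semiconvexity. However, it still uses \cite{ley01}, and it
divides by a positive lower bound for the velocity, so it does not give the theorem of
\cite{bl06}, in which the velocity may vanish.

Our purpose is to prove this theorem, under its original assumptions, using only two
classical facts on (\ref{local}): the comparison principle and the control formula. The
main observation is that, for any curve $y$ with $|\dot y|\leq c(y,t)$, the paraboloid
\begin{equation}\label{parab}
\phi(x,t)=\langle q(t),x-y(t)\rangle-\frac{k(t)}{2}|x-y(t)|^2
\end{equation}
is a subsolution of (\ref{local}) in the whole space, once $q$ and $k$ solve two
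elementary differential equations. The verification takes three lines. The curve does
not have to be optimal and $c$ does not have to be smooth, so we need neither necessary
conditions for optimality nor an approximation procedure. Since
$\{\phi(\cdot,t)\geq0\}$ is a ball containing $y(t)$, it follows that
$\{u(\cdot,t)\geq0\}$ is a union of balls of a fixed radius. Dilating these balls gives
the volume estimate directly.

The other ingredients are borrowed. The use of interior balls and the fixed point
scheme in $C([0,T],L^1(\R^N))$ come from \cite{acm05,bl06}, and the weighted distance
which gives a contraction on all of $[0,T]$ is Bielecki's \cite{bielecki56}. The
dilation inequality, which we prove in a few lines, goes back to Kneser
\cite{kneser51} (see also \cite{stacho76}). The equation for $q$ is modelled on the
adjoint equation of optimal control. Subgradients have been transported along optimal
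trajectories by Cannarsa, Frankowska and Scarinci \cite{cfs15}, and by Hamamuki and
Hirose \cite{hh23} in order to bound gradients from below; the barrier (\ref{parab}) may
be seen as an elementary and global form of this idea.

In Section \ref{sec:prelim} we recall the classical facts on (\ref{local}). Section
\ref{sec:volume} contains the barrier and the volume estimate, and Section
\ref{sec:appli} the statement and the proof of the theorem. The two appendices are not
needed for this proof. The first one recovers from the barrier the two properties of
$u$ on which \cite{bl06} is based, and the second one treats nonpositive velocities.

\section{Preliminaries on the local equation: comparison and trajectories}
\label{sec:prelim}

We write $B(x,r)$ and $\Bb(x,r)$ for open and closed Euclidean balls, $\Leb$ for the
Lebesgue measure and $|\cdot|_\infty$ for the supremum norm on $\R^N$. A continuous
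function $v$ is {\it semiconvex} with constant $S$ if
$v(x+h)-2v(x)+v(x-h)\geq-S|h|^2$ for all $x,h$, that is, if $v+\frac S2|\cdot|^2$ is
convex. At every point $x$, it then has a {\it subgradient}, by which we mean a vector
$p$ such that
\begin{equation}\label{subgrad}
v(x+h)\geq v(x)+\langle p,h\rangle-\frac S2|h|^2\quad\hbox{for all }h\in\R^N .
\end{equation}
If $v$ is differentiable at $x$, then $p=Dv(x)$. If $v$ is $L$-Lipschitz continuous,
then $|p|\leq L$.

The following assumptions will be used for the velocity and the initial datum.

\medskip\noindent{\bf (H1)} $c$ is continuous in $\R^N\times[0,T]$, $0\leq c\leq M$, and
$c(\cdot,t)$ is $L$-Lipschitz continuous for every $t$.

\medskip\noindent{\bf (H2)} $c(\cdot,t)$ is semiconvex with constant $S$ for every $t$.

\medskip\noindent{\bf (H3)} $u_0$ is Lipschitz continuous and semiconvex with constant
$S_0$, the set $K_0=\{u_0\geq0\}$ is contained in some ball $\Bb(0,R_0)$ and, for some
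$\eta_0>0$, $u_0$ is a viscosity subsolution of $-|u_0|-|Du_0|+\eta_0\leq0$ in $\R^N$.

\medskip
From the last condition we only retain that $|u_0|+|Du_0|\geq\eta_0$ wherever $u_0$ is
differentiable. We fix $u_0$ satisfying {\bf (H3)} until the end of Section
\ref{sec:appli}.

\begin{Theorem}[classical]\label{classical}
Assume {\bf (H1)}.
\begin{enumerate}
\item[(i)] Let $v,w\in C(\R^N\times[0,T])$ be respectively a viscosity subsolution and
supersolution of (\ref{local}). If $v\leq w$ at $t=0$, then $v\leq w$ in
$\R^N\times[0,T]$.
\item[(ii)] Call {\rm trajectory of $c$} any Lipschitz continuous curve $y$ such that
$|\dot y(s)|\leq c(y(s),s)$ for a.e.\ $s$. For any Lipschitz continuous initial datum
$u_0$, the unique continuous viscosity solution of (\ref{local}) is
$$
u_c(x,t)=\max\{u_0(y(0)) : y\hbox{ is a trajectory of $c$ on }[0,t],\ y(t)=x\}.
$$
\end{enumerate}
\end{Theorem}

See \cite{cl83} and \cite[Chapter III]{bcd97}. No growth condition is needed in (i),
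because the speed of propagation is finite; for this property with a time-dependent
Hamiltonian, see also \cite[Theorem 6.1]{ley01}.

By (ii), the closed set $K_c(t):=\{u_c(\cdot,t)\geq0\}$ consists of the positions at
time $t$ of the trajectories issued from $K_0$. A trajectory may stop at any moment and
its speed is at most $M$. Hence
\begin{equation}\label{intime}
K_c(s)\subset K_c(t)\subset K_c(s)+\Bb(0,M(t-s))\quad\hbox{for }0\leq s\leq t\leq T,
\end{equation}
and all these sets lie in $Q:=\Bb(0,R_0+MT)$.

\begin{Lemma}\label{gronwall}
If $c$ and $c'$ satisfy {\bf (H1)}, then, for every $t\in[0,T]$,
$$
K_{c'}(t)\subset K_c(t)+\Bb(0,\delta),\quad\hbox{where }\
\delta=e^{LT}\int_0^t|(c-c')(\cdot,s)|_\infty\,ds .
$$
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{gronwall}]
A trajectory $z$ of $c'$ solves $\dot z=c'(z,s)\alpha(s)$ for some measurable $\alpha$
with $|\alpha|\leq1$. The solution of $\dot y=c(y,s)\alpha(s)$, $y(0)=z(0)$, is a
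trajectory of $c$, and $|\dot y-\dot z|\leq L|y-z|+|(c-c')(\cdot,s)|_\infty$. Gronwall's
lemma gives $|y(t)-z(t)|\leq\delta$.
\end{proof}

\section{The paraboloid barrier and the volume estimate}
\label{sec:volume}

\begin{Proposition}\label{balls}
Assume {\bf (H1)}, {\bf (H2)} and {\bf (H3)}. For every $t\in[0,T]$, the set $K_c(t)$ is
a union of closed balls of radius
$$
r=e^{-3LT}\,(1+S_0/\eta_0+ST)^{-1}.
$$
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{balls}]
Let $y$ be a trajectory of $c$ on $[0,T]$ with $x_0:=y(0)\in K_0$. Every point of
$K_c(t)$ is of the form $y(t)$, so it is enough to find a closed ball of radius at least
$r$ which contains $y(t)$ and lies in $K_c(t)$. To this end we choose $q$ and $k$ in
(\ref{parab}) so that $\phi\leq u_c$.

\smallskip\noindent{\it 1. The initial paraboloid.}
Let $p_0$ be a limit of gradients $Du_0(x_n)$, taken at points of differentiability
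$x_n\to x_0$. Then $p_0$ is a subgradient of $u_0$ at $x_0$ and
$|u_0(x_0)|+|p_0|\geq\eta_0$. Write $p_0=|p_0|\nu$ with $|\nu|=1$, and set
$$
a=\min\{u_0(x_0),\eta_0\}\geq0,\qquad q(0)=p_0+a\nu,\qquad k(0)=S_0+\eta_0 .
$$
We have $|q(0)|=|p_0|+a\geq\eta_0$. Moreover, since
$1\geq\langle\nu,h\rangle-\frac12|h|^2$,
$$
u_0(x_0+h)\geq a+\langle p_0,h\rangle-\frac{S_0}2|h|^2
\geq\langle q(0),h\rangle-\frac{k(0)}2|h|^2\quad\hbox{for all }h .
$$
In other words, $\phi(\cdot,0)\leq u_0$.

\smallskip\noindent{\it 2. The paraboloid is a subsolution.}
The pairs $(t,p)$ such that $p$ is a subgradient of $c(\cdot,t)$ at $y(t)$ form a compact
subset of $[0,T]\times\Bb(0,L)$. We can therefore choose such a subgradient $p(t)$
measurably in $t$, for instance the lexicographically smallest one. Define the
Lipschitz continuous functions $q$ and $k>0$ on $[0,T]$ by
\begin{equation}\label{odes}
\dot q=|q|\,p(t),\qquad \dot k=2Lk+S|q| .
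\end{equation}
Put $h=x-y(t)$, so that $D\phi=q-kh$. Using (\ref{subgrad}) and $|\dot y|\leq c(y,t)$, we
find, for all $x$ and a.e.\ $t$,
\begin{align*}
\phi_t&=|q|\Big(\langle p,h\rangle-\frac S2|h|^2\Big)-Lk|h|^2-\langle\dot y,D\phi\rangle\\
&\leq|q|\big(c(x,t)-c(y,t)\big)-Lk|h|^2+c(y,t)|D\phi|\\
&=c(x,t)|D\phi|+\big(c(x,t)-c(y,t)\big)\big(|q|-|D\phi|\big)-Lk|h|^2 .
\end{align*}
The two factors of the middle term are bounded in absolute value by $L|h|$ and $k|h|$.
Thus $\phi_t\leq c(x,t)|D\phi|$.

This holds in the viscosity sense too. Indeed, if $\psi$ is $C^1$ and $\phi-\psi$ has a
local maximum at $(x,t)$, then $D\psi=D\phi$ there and, for small $\tau>0$,
$$
\psi(x,t)-\psi(x,t-\tau)\leq\phi(x,t)-\phi(x,t-\tau)
\leq\int_{t-\tau}^t c(x,s)|D\phi(x,s)|\,ds .
$$
The integrand is continuous, so we may divide by $\tau$ and let $\tau\to0$. Theorem
\ref{classical}~(i) now yields $\phi\leq u_c$.

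\smallskip\noindent{\it 3. The radius.}
It follows that $K_c(t)$ contains $\{\phi(\cdot,t)\geq0\}=\Bb(y+q/k,|q|/k)$, and this ball
contains $y(t)$. Since $|\dot q|\leq L|q|$, the vector $q$ never vanishes, and
$\kappa=k/|q|$ satisfies $\dot\kappa\leq3L\kappa+S$ and $\kappa(0)\leq1+S_0/\eta_0$. Hence
$\kappa\leq1/r$ on $[0,T]$.
\end{proof}

The next lemma is a form of Kneser's inequality \cite{kneser51}.

\begin{Lemma}\label{kneser}
If a compact set $K$ is a union of closed balls of radius $r>0$, then
$$
\Leb\big(K+\Bb(0,\delta)\big)\leq(1+\delta/r)^N\,\Leb(K)\quad\hbox{for all }\delta\geq0 .
$$
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{kneser}]
Let $\theta>1+\delta/r$. The compact set $K+\Bb(0,\delta)$ is covered by finitely many
balls $B(z_i,\theta r)$, with distinct centers, such that $\Bb(z_i,r)\subset K$. The cells
$V_i=\{x:|x-z_i|\leq|x-z_j|\hbox{ for all }j\}$ cover $\R^N$ and overlap in null sets. As
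$V_i$ is convex and contains $z_i$, the homothety of center $z_i$ and ratio $1/\theta$
maps $V_i\cap B(z_i,\theta r)$ into $V_i\cap K$. Therefore
$$
\Leb\big(K+\Bb(0,\delta)\big)\leq\sum_i\Leb\big(V_i\cap B(z_i,\theta r)\big)
\leq\theta^N\sum_i\Leb(V_i\cap K)=\theta^N\Leb(K),
$$
and we let $\theta$ decrease to $1+\delta/r$.
\end{proof}

\begin{Proposition}\label{volume}
There is a constant $C>0$, depending only on $N$, $T$, $M$, $L$, $S$ and $u_0$, with the
following property. If $c$ satisfies {\bf (H1)}--{\bf (H2)} and $c'$ satisfies {\bf (H1)},
then, for $0\leq s\leq t\leq T$,
\begin{align}
\Leb\big(K_c(t)\setminus K_c(s)\big)&\leq C(t-s),\label{voltime}\\
\Leb\big(K_{c'}(t)\setminus K_c(t)\big)&\leq C\int_0^t|(c-c')(\cdot,\tau)|_\infty\,d\tau .
\label{volspeed}
\end{align}
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{volume}]
Let $K$ be $K_c(s)$ or $K_c(t)$. By Proposition \ref{balls} and Lemma \ref{kneser},
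$$
\Leb\big((K+\Bb(0,\delta))\setminus K\big)\leq\big((1+\delta/r)^N-1\big)\Leb(Q),
$$
which is at most a constant times $\delta$ for $0\leq\delta\leq MTe^{LT}$. It remains to
apply (\ref{intime}) and Lemma \ref{gronwall}.
\end{proof}

\section{Application to the dislocation equation}
\label{sec:appli}

We come back to (\ref{nonlocal}), with the same assumptions on $c_0$ and $c_1$ as in
\cite{bl06}.

\medskip\noindent{\bf (H4)} For $i=0,1$, $c_i$ is continuous in $\R^N\times[0,T]$,
$|c_i|\leq L_1'$ and, for every $t$, $c_i(\cdot,t)$ is $L_1$-Lipschitz continuous and
semiconvex with constant $L_2$. Here $L_1,L_1',L_2>0$.

\medskip\noindent{\bf (H5)} $c_0\in C([0,T],L^1(\R^N))$ and
$c_1(x,t)\geq|c_0(\cdot,t)|_{L^1}$ for all $(x,t)$.

\medskip
A function $u\in C(\R^N\times[0,T])$ solves (\ref{nonlocal}) if $u(\cdot,0)=u_0$ and $u$ is
a viscosity solution of (\ref{local}) with $c=c[\car_{\{u\geq0\}}]$. This velocity will be
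continuous for the solution we construct, but we do not assume so when proving
uniqueness. As usual, $c$ is then replaced by its upper semicontinuous envelope in the
subsolution inequality, and by its lower one in the supersolution inequality.

\begin{Theorem}[Barles and Ley \cite{bl06}]\label{main}
Under {\bf (H3)}, {\bf (H4)} and {\bf (H5)}, problem (\ref{nonlocal}) has one and only one
continuous viscosity solution in $\R^N\times[0,T]$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
{\it 1. The constants.}
By {\bf (H5)}, we have $0\leq c[\rho]\leq 2c_1\leq M:=2L_1'$ whenever $0\leq\rho\leq1$. This
fixes the ball $Q=\Bb(0,R_0+MT)$. We set
$$
L=L_1(1+\Leb(Q)),\qquad S=L_2(1+\Leb(Q)),\qquad\lambda=4CL_1',
$$
where $C$ is the constant of Proposition \ref{volume} for these values of $M$, $L$ and $S$.
For $0\leq\rho,\rho'\leq\car_Q$, let
$$
d(\rho,\rho')=\sup_{t\in[0,T]}e^{-\lambda t}|(\rho-\rho')(\cdot,t)|_{L^1}<+\infty .
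$$
Since $|c_0|\leq L_1'$, we have
\begin{equation}\label{diffc}
|(c[\rho]-c[\rho'])(\cdot,t)|_\infty\leq L_1'e^{\lambda t}d(\rho,\rho').
\end{equation}

\smallskip\noindent{\it 2. Existence.}
The set $X=\{\rho\in C([0,T],L^1(\R^N)):0\leq\rho\leq\car_Q\}$ is complete for $d$. If
$\rho\in X$, then (\ref{defc}) and {\bf (H4)} show that $c[\rho]$ satisfies {\bf (H1)} and
{\bf (H2)}. Define $\Psi(\rho)(\cdot,t)=\car_{K_{c[\rho]}(t)}$. By (\ref{intime}) and
(\ref{voltime}), $\Psi$ maps $X$ into itself. Applying (\ref{volspeed}) in both directions,
and then (\ref{diffc}), we get
$$
|(\Psi(\rho)-\Psi(\rho'))(\cdot,t)|_{L^1}\leq2CL_1'\,d(\rho,\rho')\int_0^te^{\lambda s}ds
\leq\frac12e^{\lambda t}d(\rho,\rho').
$$
So $\Psi$ is a contraction. Let $\bar\rho$ be its fixed point, $\bar c=c[\bar\rho]$ and
$\bar u=u_{\bar c}$. Then $\bar\rho=\car_{\{\bar u\geq0\}}$, and $\bar u$ solves
(\ref{nonlocal}).

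\smallskip\noindent{\it 3. Uniqueness.}
Let $u$ be any solution and $\rho=\car_{\{u\geq0\}}$. Since $c[\rho]\leq M$, $u$ is a
subsolution of (\ref{local}) for the constant velocity $M$. Hence $u\leq u_M$ and
$\rho\leq\car_Q$. Put $m=d(\rho,\bar\rho)$. By (\ref{diffc}), both $c[\rho]$ and $\bar c$ lie
between the continuous functions
$$
c_-=\max\{\bar c-L_1'me^{\lambda t},0\}\quad\hbox{and}\quad
c_+=\min\{\bar c+L_1'me^{\lambda t},M\}.
$$
These satisfy {\bf (H1)}, and $c_-$ satisfies {\bf (H2)} as a maximum of two semiconvex
functions. By comparison, both $u$ and $\bar u$ lie between $u_{c_-}$ and $u_{c_+}$, so that
(\ref{volspeed}) gives
$$
|(\rho-\bar\rho)(\cdot,t)|_{L^1}\leq\Leb\big(K_{c_+}(t)\setminus K_{c_-}(t)\big)
\leq2CL_1'm\int_0^te^{\lambda s}ds\leq\frac12e^{\lambda t}m .
$$
Thus $m=0$. Consequently $c_-=c_+$ and $u=\bar u$.
\end{proof}

\section*{A. \ Semiconvexity and the lower gradient bound as by-products}

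To compare our argument with that of \cite{bl06}, we show that the barrier also yields
the two properties of $u_c$ from which that paper starts. Assume {\bf (H1)}--{\bf (H3)}.
Given $(x,t)$, take a maximizing trajectory $y$ in Theorem \ref{classical}~(ii), kept
constant after time $t$, so that $u_c(x,t)=u_0(x_0)$ with $x_0=y(0)$. Choose $p_0$ as in
Step~1 of the proof of Proposition \ref{balls}, and solve (\ref{odes}) with $q(0)=p_0$ and
$k(0)=S_0$. By Step~2, $u_0(x_0)+\phi$ is a subsolution, and it lies below $u_0$ at time
$0$. Hence
$$
u_c(x+h,t)\geq u_c(x,t)+\langle q(t),h\rangle-\frac{k(t)}2|h|^2\quad\hbox{for all }h .
$$
From (\ref{odes}) we get $e^{-Lt}|p_0|\leq|q(t)|\leq e^{Lt}|p_0|$, and then
$k(t)\leq e^{2LT}(S_0+ST|Du_0|_\infty)$. Therefore $u_c(\cdot,t)$ is semiconvex, uniformly
in $t$, and $|u_c|+e^{Lt}|Du_c|\geq\eta_0$ wherever $u_c(\cdot,t)$ is differentiable.

\section*{B. \ Nonpositive velocities}

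Barles and Ley also indicate a variant for shrinking fronts. In it, $c_0$, $c_1$ and $u_0$
are semiconcave instead of semiconvex, $c_1(x,t)\leq-|c_0(\cdot,t)|_{L^1}$, and $u_0$ is a
viscosity supersolution of $|u_0|+|Du_0|-\eta_0\geq0$. Our proof adapts as follows.

If $-c$ satisfies {\bf (H1)} and $u_c$ is the solution of (\ref{local}), then $-u_c$ is the
solution with velocity $-c$ and initial datum $-u_0$. The boundedness of $K_0$ played no
role in (\ref{intime}), Lemma \ref{gronwall} or Proposition \ref{balls}. The first two
therefore hold for the sets $F_c(t)=\{u_c(\cdot,t)\leq0\}$, and so does the third when $-c$
also satisfies {\bf (H2)}, which we now assume.

The closed set $F=F_c(t)$ contains $\{|x|\geq R_0\}$. Hence $F'=F\cap\Bb(0,R_0+2r)$ is again
a union of closed balls of radius $r$, and a point outside $F$ is at the same distance
from $F$ and from $F'$. Applying Lemma \ref{kneser} to $F'$, we obtain Proposition
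\ref{volume} with the sets $F_c$, $F_{c'}$ in place of $K_c$, $K_{c'}$. Next, each point of
$\{u_c(\cdot,t)=0\}$ lies on the boundary of an open ball $\{\phi(\cdot,t)>0\}$ in which
$u_c(\cdot,t)<0$. This level-set thus has no point of density one, so it is a null set
and $\car_{K_c(t)}=1-\car_{F_c(t)}$ a.e.

Step~2 of the proof of Theorem \ref{main} now applies without change. In Step~3, the bound
$\rho\leq\car_Q$ follows from $u\leq u_0$, and we truncate $c_-$ at $-M$ and $c_+$ at $0$.
Then $-c_+$ satisfies {\bf (H2)}, and $K_{c_+}(t)\setminus K_{c_-}(t)$ is contained in
$F_{c_-}(t)\setminus F_{c_+}(t)$ up to a null set. This gives $m=0$ as before.

\begin{thebibliography}{99}

\bibitem{acm05}
O.~Alvarez, P.~Cardaliaguet and R.~Monneau, Existence and uniqueness for dislocation
dynamics with nonnegative velocity, {\it Interfaces Free Bound.} 7 (2005), 415--434.

\bibitem{ahlm06}
O.~Alvarez, P.~Hoch, Y.~Le Bouar and R.~Monneau, Dislocation dynamics: short-time
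existence and uniqueness of the solution, {\it Arch. Ration. Mech. Anal.} 181 (2006),
449--504.

\bibitem{bcd97}
M.~Bardi and I.~Capuzzo-Dolcetta, {\it Optimal control and viscosity solutions of
Hamilton-Jacobi-Bellman equations}, Birkh\"auser, Boston, 1997.

\bibitem{bclm08}
G.~Barles, P.~Cardaliaguet, O.~Ley and R.~Monneau, Global existence results and
uniqueness for dislocation equations, {\it SIAM J. Math. Anal.} 40 (2008), 44--69.

\bibitem{bclm09}
G.~Barles, P.~Cardaliaguet, O.~Ley and A.~Monteillet, Uniqueness results for nonlocal
Hamilton-Jacobi equations, {\it J. Funct. Anal.} 257 (2009), 1261--1287.

\bibitem{bl06}
G.~Barles and O.~Ley, Nonlocal first-order Hamilton-Jacobi equations modelling
dislocations dynamics, {\it Comm. Partial Differential Equations} 31 (2006), 1191--1208.

\bibitem{bielecki56}
A.~Bielecki, Une remarque sur la m\'ethode de Banach-Cacciopoli-Tikhonov dans la
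th\'eorie des \'equations diff\'erentielles ordinaires, {\it Bull. Acad. Polon. Sci.
Cl.~III} 4 (1956), 261--264.

\bibitem{cf06}
P.~Cannarsa and H.~Frankowska, Interior sphere property of attainable sets and time
optimal control problems, {\it ESAIM Control Optim. Calc. Var.} 12 (2006), 350--370.

\bibitem{cfs15}
P.~Cannarsa, H.~Frankowska and T.~Scarinci, Second-order sensitivity relations and
regularity of the value function for Mayer's problem in optimal control,
arXiv:1408.5354.

\bibitem{cl83}
M.~G.~Crandall and P.-L.~Lions, Viscosity solutions of Hamilton-Jacobi equations,
{\it Trans. Amer. Math. Soc.} 277 (1983), 1--42.

\bibitem{hh23}
N.~Hamamuki and K.~Hirose, A dynamical approach to lower gradient estimates for
viscosity solutions of Hamilton-Jacobi equations, {\it SIAM J. Math. Anal.} 55 (2023).

\bibitem{kneser51}
M.~Kneser, \"Uber den Rand von Parallelk\"orpern, {\it Math. Nachr.} 5 (1951), 241--251.

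\bibitem{ley01}
O.~Ley, Lower-bound gradient estimates for first-order Hamilton-Jacobi equations and
applications to the regularity of propagating fronts, {\it Adv. Differential Equations}
6 (2001), 547--576.

\bibitem{rlf03}
D.~Rodney, Y.~Le Bouar and A.~Finel, Phase field methods and dislocations,
{\it Acta Mater.} 51 (2003), 17--30.

\bibitem{stacho76}
L.~L.~Stach\'o, On the volume function of parallel sets, {\it Acta Sci. Math. (Szeged)}
38 (1976), 365--374.

\end{thebibliography}

\end{document}
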